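# Bouncing Mixmaster Models: the Threshold for Singularity Avoidance

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how much negative energy is needed to stop the collapse of a closed anisotropic (Bianchi IX) universe. The usual rule is that the negative component has to outgrow the shear, which is taken to scale as $a^{-6}$.

We consider an isotropic density $\rho(a)<0$ that is no stiffer than $a^{-6}$ and satisfies a mild regularity condition. We prove that almost every solution exists for all proper time if and only if $a^6(\ln a)^2|\rho|\to\infty$ as $a\to0$. Otherwise the singular solutions have infinite canonical measure. In particular $\rho\propto-a^{-6}|\ln a|^{-s}$ succeeds for $0\le s<2$, however small its amplitude, and fails for $s\ge2$. No billiard or adiabatic approximation is made.

We also bound the depth of the collapse. With the Planck potential of quantum cosmology, most solutions first reach a density that is exponentially large in their initial shear.

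**Contents**

1.0 Introduction
2.0 Mixmaster Model with Negative Energy
  2.1 Field equations
  2.2 Canonical measure
  2.3 Bounce criterion
  2.4 How a solution can end
3.0 Sources Below the Threshold
4.0 Sources Above the Threshold
  4.1 Velocities and corner channels
  4.2 A moving origin
  4.3 Late time behaviour
  4.4 Time spent away from the corners
5.0 Planck Potential Case
6.0 Conclusions

## 1.0 Introduction

In his review of quantum cosmological models Coule [1] describes a Friedmann bounce by the equation

$$H^2=\frac{A}{a^n}-\frac{B}{a^m},\qquad m>n .\tag{1}$$

Anisotropy is commonly allowed for by counting the shear as a component with $n=6$. This is exact in Bianchi I, where a source with $m=6$ succeeds only if it already exceeds the shear. That was the early objection to bounces driven by spin [2]; for a recent example see [3]. Similar reasoning is applied to Bianchi IX, where one introduces an ultra-stiff ghost [4] or a stress that removes the shear [5].

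The borderline $m=6$ matters for quantum cosmology. Section 4.2 of ref. [1] notes that a continuum limit of loop quantum cosmology contains a repulsive *Planck potential*, which acts as a stiff fluid of negative density. It is suggested there, without proof, that this term might be enough to prevent a Mixmaster phase. The review also points out that, in simple models, the bouncing solutions have finite canonical measure and the singular ones infinite measure (see also [6]). We wish to know exactly which sources reverse this situation.

There is already evidence that eq. (1) is too pessimistic. Misner's adiabatic invariant [7] suggests that collisions with the curvature walls reduce the shear by a factor $(\ln a)^{-2}$. The closest earlier work is that of Bergeron and co-workers, who obtained a repulsive $a^{-6}$ term by affine quantization [8]. They showed that, because of such a squared logarithm, it eventually dominates each fixed level of the quantized anisotropy [9]. Bianchi IX with a stiff ghost has also been followed numerically [10] and through its Kasner transitions [11]. An adiabatic argument does not control the exact motion, however, since the potential has three open corners in which a solution can remain for arbitrarily long.

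We prove that, for the exact equations, the dividing line is

$$a^6(\ln a)^2\,|\rho(a)|\to\infty\qquad\text{as }a\to0 .\tag{2}$$

So a source can be *softer* than $a^{-6}$ and still remove the singularity from almost every solution. If (2) fails, the singular solutions have infinite measure. As far as we know, neither this criterion nor its sufficiency for softer sources has been established before.

As a rough guide, the walls enclose an area $\propto(\ln a)^2$. The left side of (2) is therefore proportional to the phase volume of those anisotropy states whose energy is less than that of the negative source. This volume has to grow without limit if it is to catch every solution. The proofs do not rely on this picture.

Two ideas are borrowed. The Lorentzian radius in minisuperspace comes from the billiard description of Chitre and of Damour, Henneaux and Nicolai [12]. Using phase volume to discard solutions that go too far into a corner is due to Brehm [13], who applied it to particle horizons in vacuum.

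## 2.0 Mixmaster Model with Negative Energy

### 2.1 Field equations

We take the diagonal Bianchi IX metric

$$ds^2=-dt^2+\sum_{i=1}^3x_i\,\omega_i^2,\qquad x_i=e^{-q_i},\qquad a^6=x_1x_2x_3,$$

with $d\omega_1=\omega_2\wedge\omega_3$ and cyclically. The source is a comoving perfect fluid with smooth total density $\rho(a)$ and pressure $p=-\rho-\frac a3\,d\rho/da$. We assume throughout that $\rho$ and $p$ are bounded for $a\ge1$. This allows dust, radiation and a cosmological constant to be included.

Define the depth $X$ of the collapse, and two functions of it, by

$$X=q_1+q_2+q_3=-6\ln a,\qquad \kappa(X)=-32\pi G\,a^6\rho,\qquad W(X)=X^2\kappa(X).\tag{3}$$

Negative energy means $\kappa>0$, and condition (2) reads $W\to\infty$. A subscript $X$ denotes $d/dX$. A prime denotes $d/d\tau$, where $d\tau=dt/a^3$. The DeWitt metric and the curvature potential are

$$\langle u,v\rangle=\tfrac12\sum_{i\ne j}u_iv_j,\qquad Q=\sum_ix_i^2-2\sum_{i<j}x_ix_j .$$

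Einstein's equations, see e.g. [14,10], follow from the Lagrangian $\langle q',q'\rangle+Q-\kappa$ at zero energy:

$$\langle q',q'\rangle=Q-\kappa,\qquad 2\langle u,q''\rangle=u\cdot\nabla(Q-\kappa)\quad\text{for every }u.\tag{4}$$

Put $\mathbf e=(1,1,1)$ and $q=\frac X3\mathbf e+w$. Then $\langle\mathbf e,q\rangle=X$ and $\langle q,q\rangle=X^2/3-|w|^2/2$, where $|w|$ is the Euclidean norm. The shear is $\sigma^2=|w'|^2/8a^6$. From (4),

$$\tfrac13X'^2=\tfrac12|w'|^2+Q-\kappa,\qquad X''=-Q-\tfrac32\kappa_X .\tag{5}$$

We need two estimates for the potential. In pointwise estimates we order the axes so that $x_1\ge x_2\ge x_3$, and write $D=x_1-x_2$. Then $x_3\le e^{-X/3}$ and $x_2x_3\le e^{-2X/3}$. Since $Q=(D-x_3)^2-4x_2x_3$, we have

$$P:=Q+4e^{-2X/3}\ge0,\qquad D\le\sqrt P+e^{-X/3}.\tag{6}$$

Next let $y$ differ from $q$ by a multiple of $\mathbf e$, and put $T(y)=Q+\frac12\,y\cdot\nabla Q$. Write $Q=D^2+x_3^2-2x_3(x_1+x_2)$. We have

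$$\tfrac12\,y\cdot\nabla D^2=-y_1D^2+D\,x_2\ln(x_1/x_2),\qquad 0\le x_2\ln(x_1/x_2)\le D .$$

Each remaining monomial of $Q$ is at most $x_1x_3$. Therefore

$$(1-y_1)D^2-Z\le T(y)\le(2-y_1)D^2+Z,\qquad Z=5\big(1+\max_i|y_i|\big)x_1x_3 .\tag{7}$$

### 2.2 Canonical measure

The flow preserves the Liouville measure

$$d\nu=\delta\big(\langle q',q'\rangle-Q+\kappa\big)\,d^3q\,d^3q' .$$

Its flux $\delta(g)|g'|\,d\nu$ through a hypersurface $g=0$ is, up to normalization, the canonical measure $\mu$ on solutions [15]. "Almost every" refers to this measure. Solutions that meet a given hypersurface tangentially form a null set.

For a family of solutions with $X\to\infty$, which cannot be recurrent, we have $d\nu=d\mu\,d\tau$. Hence, for $f\ge0$,

$$\int d\mu\int f\,d\tau\le\int f\,d\nu .\tag{8}$$

If the right side is finite then $\int f\,d\tau$ is finite on almost every member of the family.

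Let $y=y(q)$ be timelike, and put $r^2=\langle y,y\rangle>0$ and $F=\langle y,q'\rangle$. Split the velocity as $q'=(F/r^2)\,y+v$, with $v$ orthogonal to $y$. The constraint becomes

$$\|v\|^2:=-\langle v,v\rangle=F^2/r^2+\kappa-Q .\tag{9}$$

Now $d^3q'\propto r^{-1}dF\,d^2v$, and the delta function integrates to $\pi$ over the $v$ plane whenever (9) can be solved. So after integration over $v$,

$$d\nu=c_0\,r^{-1}\,\mathbf 1\!\left[Q\le\kappa+F^2/r^2\right]d^3q\,dF,\tag{10}$$

with $c_0$ a numerical constant.

### 2.3 Bounce criterion

We say that a solution *crunches* if $a\to0$ at the future end of its maximal interval of existence. We call the source *regular* if, for large $X$:

- $\kappa$ is positive and bounded;
- $W_X$ is monotone;
- the index $s(X)=-X\kappa_X/\kappa$ has a limit $s\in[0,\infty]$.

The first condition says that the density is negative and no stiffer than $a^{-6}$. The other two exclude oscillations. They hold for any function built from real powers, exponentials and logarithms.

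**Theorem 1.** *Let the source be regular.*

*(a) If $W\to\infty$, the crunching solutions have measure zero, and almost every solution exists for all proper time $-\infty<t<\infty$.*

*(b) Otherwise, the solutions that crunch in finite proper time have infinite measure.*

Part (b) follows from a quantitative statement. Fix $r_0\ge1$ and $X_0=\sqrt3\,r_0$. Fix also a compact patch, of positive area, on the hyperboloid $\langle q,q\rangle=r_0^2$, $X>0$. Let $\mathcal D(\Sigma)$ be the set of initial data with $q$ in this patch and $1<\langle q,q'\rangle<\Sigma$.

When $\langle q,q'\rangle$ is large the velocity is nearly null, so these data are contracting and $\langle q,q'\rangle$ is comparable with the initial value of $a^3\sigma$. By (10), with $y=q$, the flux through the patch is proportional to $F\,dF$ for large $F$. Thus

$$\mu(\mathcal D(\Sigma))\sim\text{const}\cdot\Sigma^2\qquad\text{as }\Sigma\to\infty .\tag{11}$$

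Writing $f_\pm$ for the positive and negative parts of $f$, define

$$\widehat W(L)=1+W_+(X_0)+\int_{X_0}^L(W_X)_+\,dX .$$

**Theorem 2.** *Let $\kappa$ be arbitrary, of either sign, and let $L$ exceed every value of $X$ on the patch. Apart from a subset of measure at most $C\,\widehat W(L)$, all data in $\mathcal D(\infty)$ reach the depth $X=L$ without leaving the region $X\ge X_0$. Here $C$ is an absolute constant.*

*If $\widehat W(\infty)<\infty$, all data outside a subset of finite measure crunch in finite proper time.*

### 2.4 How a solution can end

**Lemma.** *A solution that ends at a finite proper time crunches.*

*Proof.* Let $V=a^3$. The Raychaudhuri equation and (5) give

$$\frac{\ddot a}a=-\frac23\sigma^2-\frac{4\pi G}3(\rho+3p),\qquad \ddot V=\frac Q{2V}+12\pi G(\rho-p)V .$$

By (6), in any region $V\ge\epsilon$ there is a constant $C$ with $\ddot a\le Ca$ and $\ddot V\ge-CV$.

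Suppose that $\limsup V>2\epsilon$ at the end of the solution. After a maximum of height $h>2\epsilon$, the volume needs a time at least $C^{-1/2}$ to fall to $h/2$. So only finitely many descents from above $2\epsilon$ to $\epsilon$ fit into a finite time, and eventually $V\ge\epsilon$.

The first inequality then bounds $a$ and $\dot a$ from above, and the second bounds $\dot V$ from below. Hence $X$ and $X'$ are bounded, and so is $w'$ by (5) and (6). The $\tau$ interval is finite, so $(q,q')$ stays bounded and the solution can be continued. This is a contradiction. ∎

## 3.0 Sources Below the Threshold

Here we prove Theorem 2. Take $y=q$, so that $r^2=\langle q,q\rangle$ and $(r^2)'=2F$. Equation (4) gives the virial identity

$$F'=T(q)-\frac{W_X}{2X},\tag{12}$$

whose right side depends only on position.

While $F>1$ we have $r^2\ge r_0^2+2\tau$ and $X\ge\sqrt3\,r\ge X_0$. Also $|q_i|\le X$, because $\sum q_i^2=X^2-2r^2$. The forces are therefore bounded as long as $X\le L$. So the solution reaches $X=L$ unless $F$ first falls to 1.

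Send each datum for which this happens to its first point with $F=1$. This map is one to one, since $r$ increases along the way. By (10) the measure of these data is at most the downward flux through $F=1$, namely

$$c_0\int_\Omega\frac{(F')_-}{r}\,d^3q,\qquad\Omega=\{r\ge r_0,\ 0<X\le L,\ Q\le\kappa+r^{-2}\}.\tag{13}$$

Write $\widehat W=\widehat W(L)$. On $\Omega$ we have $W\le\widehat W-1$ and $X^2\ge3r^2$, so $Q\le\widehat W/r^2$. Then (6) gives

$$D^2\le C\,\widehat W/r^2 .\tag{14}$$

We also have $q_2>0$. For if $q_1\le q_2\le0$, then $q_3>|q_1+q_2|$, and so $r^2=q_1q_2+(q_1+q_2)q_3\le0$. It follows that $x_1\le1+D\le C\widehat W^{1/2}$. From (7) and (12),

$$(F')_-\le(q_1-1)_+D^2+C\,\widehat W^{1/2}X e^{-X/3}+\frac{(W_X)_+}{2X}.\tag{15}$$

The first term is present only when all $q_i>1$, and then $r^2\ge q_2q_3$. Combining $D^2\le e^{-2q_1}$ with (14) gives $D^2\le C\,e^{-q_1/2}(\widehat W/r^2)^{3/4}$. Its contribution to (13) is therefore at most

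$$C\,\widehat W^{3/4}\int_{q_i>1}q_1e^{-q_1/2}(q_2q_3)^{-5/4}\,d^3q\le C\,\widehat W^{3/4}.$$

The other two terms of (15) depend only on $X$. At fixed $X$,

$$\int_{|w|^2<2X^2/3}\frac{d^2w}{\sqrt{X^2/3-|w|^2/2}}=\frac{4\pi X}{\sqrt3}.$$

So they contribute at most $C\widehat W^{1/2}$ and $C\int_{X_0}^L(W_X)_+dX$. Altogether (13) is at most $C\widehat W$, which is the first claim.

Now let $\widehat W(\infty)<\infty$, and send $L\to\infty$. Outside a subset of finite measure, $F>1$ throughout the future of the solution. Then $X\ge\sqrt{6\tau}$, and the remaining proper time $\int e^{-X/2}d\tau$ is finite. By the Lemma the solution crunches. This proves Theorem 2. ∎

For a regular source $W$ is positive and eventually monotone. If it does not tend to infinity then $\widehat W(\infty)<\infty$. The set $\mathcal D(\infty)$ has infinite measure by (11). Distinct data on which $F$ stays above 1 lie on distinct solutions, since $r$ never returns to $r_0$. Theorem 1(b) follows. ∎

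## 4.0 Sources Above the Threshold

We now prove Theorem 1(a). Since $W\to\infty$ and $W_X$ is monotone, $W_X\ge0$ for large $X$. Hence $0\le s\le2$. For each $\delta>0$ and large $X$,

$$X^{-s-\delta}\le\kappa\le X^{-s+\delta},\qquad|\kappa_X|\le C\kappa/X .\tag{16}$$

We consider only crunching solutions, and "eventually" refers to their final approach $X\to\infty$.

The plan is to show that a modified virial $F$ loses a fixed amount for each increase in $W$, and so cannot support the collapse for ever. The corners are the obstacle, because there the wall term $T$ in (12) can be positive.

### 4.1 Velocities and corner channels

By (5) and (6), the anisotropy energy

$$\mathcal E=\tfrac12|w'|^2+P=\tfrac13X'^2+\kappa+4e^{-2X/3}\qquad\text{obeys}\qquad\mathcal E'=-\tfrac23X'P .$$

Eventually $\kappa+4e^{-2X/3}\le C_0$ for some constant $C_0$. If $X'<0$ at such a time, then $\mathcal E$ does not decrease before the next zero of $X'$. This zero exists because $X\to\infty$, and $\mathcal E\le C_0$ there. So $\mathcal E\le C_0$ whenever $X'<0$, while $\mathcal E$ cannot increase when $X'\ge0$.

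Thus $\mathcal E$ is bounded. It follows that $q'$ is bounded, and that the crunch takes infinite $\tau$.

For an integer $E$ consider the region

$$\mathcal E\le E,\qquad x_1\ge X^2,\qquad X\ge X_E,$$

with $X_E$ large. At fixed $q$, the integral of the delta function over $w'$ is bounded and $|X'|\le\sqrt{3E}$. So the velocities contribute a bounded factor to $\nu$.

Put $z=q_2-q_1$. By (6), $x_1(1-e^{-z})=D\le\sqrt E+1$, and hence $z\le C_Ee^{q_1}$. The region therefore has $\nu$ measure at most

$$C_E\int_{X_E}^\infty dX\int_{-\infty}^{-2\ln X}e^{q_1}dq_1=C_E\int_{X_E}^\infty\frac{dX}{X^2}<\infty .$$

By (8), almost every crunching solution spends a finite total time in each of these regions. Since $\ln x_1-2\ln X$ is a Lipschitz function of $\tau$, every visit to $x_1\ge2X^2$ costs a definite amount of that time. So on almost every crunching solution we eventually have

$$x_1\le2X^2 .\tag{17}$$

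We discard the others.

### 4.2 A moving origin

We move the origin of the virial beyond the part of the corners allowed by (17). Put

$$y=q+3(\ln X)\,\mathbf e,\qquad Y=\langle\mathbf e,y\rangle=X+9\ln X,\qquad r^2=\langle y,y\rangle,\qquad F=\langle y,q'\rangle .$$

By (17), $y_i\ge\ln(X/2)$. Also $r^2\ge y_1(y_2+y_3)\ge\frac23y_1Y$ and $3r^2\le Y^2$. Hence

$$r\to\infty,\qquad X/r^2\to0,\qquad\text{and eventually}\quad r\le X\le r^2 .\tag{18}$$

Since $y'=q'+3(X'/X)\mathbf e$, the function

$$\Phi=\tfrac12r^2-3X-\tfrac{27}2(\ln X)^2\qquad\text{satisfies}\qquad\Phi'=F,\qquad\Phi/r^2\to\tfrac12 .\tag{19}$$

In place of (12), equation (4) now gives

$$F'=T(y)-\frac{W_X}{2X}-\frac92\kappa_X\ln X+\frac{3X'^2}X .\tag{20}$$

Eventually $y_1\ge2$. Then (7), (16) and (17) give $T(y)\le CX^3e^{-X/3}\le\kappa/X$.

To estimate the last term write $\mathbf e=(Y/r^2)y+\mathbf e_\perp$, so that $\|\mathbf e_\perp\|^2=Y^2/r^2-3$. Eventually $-Q\le4e^{-2X/3}\le\kappa$, so (9) gives $\|v\|^2\le F^2/r^2+2\kappa$. Therefore

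$$X'^2=\left(\frac{FY}{r^2}+\langle\mathbf e_\perp,v\rangle\right)^2\le\frac{4Y^2}{r^2}\left(\kappa+\frac{F^2}{r^2}\right).$$

Inserting these bounds and (16) in (20), we obtain eventually

$$F'\le-\frac{W_X}{2X}+\eta\left(\kappa+\frac{F^2}{r^2}\right),\qquad\eta=C\left(\frac X{r^2}+\frac{\ln X}X\right)\to0 .\tag{21}$$

We also need the phase volume of the corners in these variables. In the sector $0<y_1\le y_2\le y_3$ use coordinates $(y_1,y_2,r)$. Then

$$y_3=\frac{r^2-y_1y_2}{y_1+y_2},\qquad d^3y=\frac{2r\,dr\,dy_1\,dy_2}{y_1+y_2}.$$

If $Y>Kr$ then $y_3>Kr/3$, and so $y_1+y_2<3r/K$. The integral over $y_1$ and $y_2$ is then at most $6r^2dr/K$. The map $q\mapsto y$ is one to one, with Jacobian $1+9/X>1$. By (10),

$$\nu\{y_i>0,\ Y>Kr,\ r\in dr,\ F\in dF\}\le\frac CK\,r\,dr\,dF .\tag{22}$$

The choice $K=1$ covers the whole region $y_i>0$.

### 4.3 Late time behaviour

Fix a small $\epsilon>0$. By (19),

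$$(F\Phi^{-\epsilon})'=\Phi^{-\epsilon}\left(F'-\epsilon F^2/\Phi\right).\tag{23}$$

*Case $s<2$.* Here $W_X/2X=(1-s(X)/2)\kappa\ge2c\kappa$ for some $c>0$. Since $\eta\to0$, equations (21) and (23) give eventually

$$(F\Phi^{-\epsilon})'\le-c\,\kappa\,\Phi^{-\epsilon}.$$

The decreasing function $F\Phi^{-\epsilon}$ must stay positive, because $\Phi\to\infty$. So it is bounded, and its total decrease is finite. As $\epsilon$ is arbitrary, we conclude that for every small $\epsilon>0$,

$$0<F\le r^\epsilon\ \text{ eventually},\qquad\int^\infty\kappa\,\Phi^{-\epsilon}d\tau<\infty .\tag{24}$$

*Case $s=2$.* The first term in (21) may now be much smaller than $\kappa$, so the error has to be integrated.

By (16) and (18), $\kappa\le r^{-2+4\epsilon}$ eventually. Whenever $F\ge\Phi^\epsilon$ this gives $\kappa\le CF^2/\Phi$, and then (21) makes the right side of (23) nonpositive. Thus $F\Phi^{-\epsilon}$ is bounded above. In particular $F\le r^{1/8}$ eventually.

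Consider the region with $r$ large, $y_i>0$, $r\le X\le r^2$ and $-1\le F\le r^{1/8}$. There

$$\kappa+\frac{F^2}{r^2}\le2r^{-3/2},\qquad\eta\le C\,\frac Yr\,\frac{\ln r}r,\qquad\frac Yr\le2r .$$

Integrating (22) over $1\le K\le2r$ shows that the weight $Y/r$ costs only a factor $C\ln r$. So over this region

$$\int\eta\left(\kappa+\frac{F^2}{r^2}\right)d\nu\le C\int^\infty(\ln r)^2\,r^{-11/8}\,dr<\infty .$$

By (8), on almost every crunching solution the error term in (21) is integrable over the late times at which $F\ge-1$.

The function $\max(F,-1)$ is bounded below. By (21) its derivative is at most this integrable error, so it has a finite limit. The limit is nonnegative, because $\Phi'=F$ and $\Phi\to\infty$. Hence $F>-1$ eventually, and integrating (21) gives

$$F\ \text{is eventually bounded},\qquad\int^\infty\frac{W_X}X\,d\tau<\infty .\tag{25}$$

### 4.4 Time spent away from the corners

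The integrals in (24) and (25) can be finite only if the solution hides in the corners, where $X\gg r$. We show that there is not enough phase volume for this.

Suppose that the crunching solutions have positive measure. By a countable decomposition we can select a family $S$ with $0<\mu(S)<\infty$ on which the estimates are uniform. That is, there is an $R_0$ such that each member, from some instant with $r\le R_0$ onwards, has the following properties:

- $y_i>0$, $\ r\le X\le r^2$, and $0.4\,r^2\le\Phi\le0.5\,r^2$;
- $|F|\le r^\epsilon$ if $s<2$, and $|F|$ is less than a common constant if $s=2$;
- the integral in (24), or in (25), is less than a common constant.

All integrals below are over these final portions of the solutions in $S$.

For $R\ge R_0$, let $b$ be the bound on $|F|$ in the shell $R\le r\le2R$. In crossing the shell $\Phi$ increases by at least $R^2$, which takes a time at least $R^2/b$. The family therefore occupies $\nu$ measure at least $\mu(S)R^2/b$ in the shell.

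By (22), the part of the shell with $|F|\le b$ and $Y>Kr$ has measure at most $C_1R^2b/K$. Choose $K=2C_1b^2/\mu(S)$. The family then occupies a subset of the shell with

$$X\le2KR\qquad\text{and}\qquad\nu\ge\frac{\mu(S)R^2}{2b}.\tag{26}$$

If $s<2$ then $b=(2R)^\epsilon$, and $X\le CR^{1+2\epsilon}$ on this subset. By (16),

$$\int_Sd\mu\int\kappa\,\Phi^{-\epsilon}d\tau\ge c\,R^{\,2-3\epsilon-(s+\epsilon)(1+2\epsilon)} .$$

The exponent is positive if $\epsilon$ was chosen small enough. Letting $R\to\infty$ contradicts the uniform bound in (24).

If $s=2$ then $b$ and $K$ are constants. By (16), $W$ grows more slowly than $X$, so the monotone function $W_X$ is eventually nonincreasing. Summing (26) over the shells $R=2^n$, for large $n$, gives

$$\int_Sd\mu\int\frac{W_X}X\,d\tau\ge c\sum_n2^n\,W_X(2^{n+1}K).$$

By the condensation test this sum diverges, since $\int^\infty W_X\,dX=\infty$. That contradicts the uniform bound in (25).

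So the crunching solutions have measure zero. By the Lemma, every other solution exists for all future proper time. Time reversal preserves the measure and gives the same statement for the past. Theorem 1(a) is proved. ∎

## 5.0 Planck Potential Case

Treated as a term in the effective constraint, the Planck potential of ref. [1] is a constant $\kappa=\kappa_0>0$. The spin term of ref. [2] and the repulsive term of ref. [8] have the same form. Here $W=\kappa_0X^2$, so Theorem 1(a) applies for every $\kappa_0$.

For almost every solution there is therefore no endless Mixmaster approach to a singularity, as ref. [1] anticipated. This depends on the curvature walls. If $Q$ is dropped, as in Bianchi I, then $w'$ is constant, and by (5) every contracting solution with $|w'|^2>2\kappa_0$ crunches.

The words "almost every" cannot be omitted. With $x_1=x_2$, and no ordering of the axes, eq. (4) has the Taub-like [16] solution

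$$x_3=\frac A{\cosh A\tau},\qquad x_1x_3=\frac{B^2}{\cosh^2B(\tau-\tau_0)},\qquad4B^2=A^2-\kappa_0 .$$

At late times $a^6\propto e^{(A-4B)\tau}$, so it crunches when $3A^2>4\kappa_0$.

Theorem 2 shows what the bounce costs. We have $\widehat W(L)=1+\kappa_0L^2$. Take $L=\delta\Sigma/\sqrt{\kappa_0}$, with $\delta>0$ fixed and $\Sigma$ large. By (11), all but a fraction $O(\delta^2)+O(\Sigma^{-2})$ of the data in $\mathcal D(\Sigma)$ collapse at least as far as

$$a=\exp\left(-\frac{\delta\Sigma}{6\sqrt{\kappa_0}}\right),\qquad\text{where}\qquad|\rho|=\frac{\kappa_0}{32\pi G}\exp\left(\frac{\delta\Sigma}{\sqrt{\kappa_0}}\right).\tag{27}$$

The constants in the fraction depend on the chosen patch. The singularity is avoided, but for large shear only after the Planck density has been passed by an exponential factor.

## 6.0 Conclusions

For Bianchi IX the comparison of powers in eq. (1) should be replaced by condition (2). For regular sources this is both necessary and sufficient, and the measure of the singular solutions is either zero or infinite.

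• *Softer sources.* A density $-Ca^{-6}|\ln a|^{-s}$ removes the generic singularity for $0\le s<2$ and any $C>0$. It fails for $s\ge2$. The dividing line is finer than any power of the logarithm, since $-Ca^{-6}(\ln a)^{-2}\ln|\ln a|$ still succeeds. Adding dust, radiation or a cosmological constant changes none of these statements.

• *Sources that fail.* Every power law with $m<6$ lies below the threshold, including a Casimir-like term $-a^{-4}$. Only a finite measure of the data $\mathcal D(\infty)$ then escapes the crunch. An ordinary massless scalar field of fixed nonzero momentum subtracts a constant from $\kappa$. By Theorem 2 it defeats all the sources with $s>0$ in the same way.

• *Limitations.* We have treated the diagonal homogeneous model with an isotropic source, using classical or effective equations. Completeness has been shown for comoving proper time, and we have not considered general geodesics or inhomogeneity. By (27), large shear also carries most solutions beyond the densities at which effective equations can be trusted. A bounce at sub-Planckian density therefore still needs some restriction on the initial anisotropy.

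## References

1. D.H. Coule, "Quantum Cosmological Models", Class. Quant. Grav. 22 (2005) p.R125; gr-qc/0412026.
2. J. Stewart and P. Hájíček, Nature Phys. Sci. 244 (1973) p.96.
3. M. Bruni, R. Maier and T. Waters, arXiv:2610.20357.
4. J.D. Barrow and C. Ganguly, Class. Quant. Grav. 33 (2016) p.125004; arXiv:1510.01095.
5. C. Ganguly and M. Bruni, arXiv:1902.06356.
6. D.N. Page, arXiv:1103.3699.
7. C.W. Misner, Phys. Rev. 186 (1969) p.1319.
8. H. Bergeron, E. Czuchry, J.P. Gazeau, P. Małkiewicz and W. Piechocki, arXiv:1501.02174.
9. H. Bergeron, E. Czuchry, J.P. Gazeau and P. Małkiewicz, arXiv:1703.08462.
10. J.D. Barrow and C. Ganguly, arXiv:1703.05969 and arXiv:1705.06647.
11. A. Awad, D. Chirkov, A. Golovnev and A. Toporensky, arXiv:2606.22675.
12. D.M. Chitre, Ph.D. thesis, University of Maryland, 1972; T. Damour, M. Henneaux and H. Nicolai, Class. Quant. Grav. 20 (2003) p.R145.
13. B. Brehm, arXiv:1606.08058.
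14. L.D. Landau and E.M. Lifshitz, "The Classical Theory of Fields", 4th ed. (Pergamon: Oxford) 1975.
15. M. Henneaux, Lett. Nuovo Cimento 38 (1983) p.609; G.W. Gibbons, S.W. Hawking and J.M. Stewart, Nucl. Phys. B 281 (1987) p.736.
16. A.H. Taub, Ann. Math. 53 (1951) p.472.
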